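\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Failure of the weak fixed point property]{Failure of the weak fixed point property in strictly convex spaces and for groups of isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that strict convexity does not imply the weak fixed point property. In fact $L^1[0,1]$ has a locally uniformly rotund and smooth norm, as close as we please to the usual one, for which some weakly compact convex set admits a nonexpansive self mapping without a fixed point. The construction also gives a space $Y$ with normal structure such that $c_0(Y)$ fails the weak fixed point property. We then find a weakly compact convex subset of $L^1[0,1]$ with a fixed point free \emph{surjective} isometry. Thus the theorem of Brodskii and Milman is false without normal structure. We deduce that a locally compact group has the common fixed point property for continuous nonexpansive actions on weakly compact convex sets exactly when it is compact, and that a discrete commutative semigroup has this property exactly when it has a finite ideal.
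\end{abstract}

\maketitle

\section{Introduction}

A self mapping $T$ of a subset $C$ of a Banach space $E$ is \emph{nonexpansive} if $\|Tx-Ty\|\leq \|x-y\|$ for $x,y\in C$. The space $E$ has the \emph{weak fixed point property} (weak fpp) if each nonexpansive self mapping of a nonempty weakly compact convex subset of $E$ has a fixed point.

Browder \cite{Br} proved that uniformly convex spaces have this property, and Kirk \cite{Kirk} proved it for spaces with normal structure. The latter include the spaces that are uniformly convex in every direction \cite{D-J-S}. In the opposite direction, Alspach \cite{Alspach} showed that $L^1[0,1]$ fails the weak fpp. Further examples were given in \cite{Schechtman, D-L-T, B-L-S}. There has been much recent progress on the positive side. The preprint \cite{OpenAI} establishes the property for all reflexive spaces. The preprint \cite{c0} establishes it for all renormings of $c_0$, and reports an extension of \cite{OpenAI}, presented by R.~Tanaka, to spaces with the Radon--Nikod\'ym property.

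These results do not decide whether the uniform convexity in Browder's theorem can be weakened to strict convexity once the set is assumed weakly compact. Kirk's theorem does not apply, since even a locally uniformly rotund space may lack normal structure \cite{S-T}. The examples cited above do not apply either, since they use the usual norm of $L^1$, which is not strictly convex. As far as we know, the question has remained open.

A second question concerns semigroups of mappings. Lau and Zhang \cite{L-Z} showed that a nonexpansive representation of a semitopological semigroup on a closed convex subset of a Hilbert space has a common fixed point if it has a bounded orbit and a suitable function space has a left invariant mean. They asked what survives in spaces that are merely strictly convex, and what survives when boundedness is replaced by weak compactness. For a group of isometries of a weakly compact convex set $C$, no invariant mean is needed in any of the known theorems. A common fixed point exists if $C$ has normal structure (Brodskii and Milman \cite{B-M}), if the isometries are affine (Ryll-Nardzewski \cite{R-N}), or if they are weakly continuous (Wi\'snicki \cite{Wis}). Alspach's mapping is an isometry, but it is not onto. So one may ask whether weak compactness alone is enough for groups.

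We answer both questions in the negative. Our main result, Theorem~\ref{main}, gives a locally uniformly rotund and smooth renorming of $L^1[0,1]$ that fails the weak fpp. The same can be done in every separable space containing $L^1[0,1]$. The proof rests on a fixed point free mapping which stays nonexpansive under a large family of perturbations of a suitable norm. It also shows that the weak fpp does not pass from a space $Y$ to $c_0(Y)$ (Theorem~\ref{sum}). In Theorem~\ref{isometry} we exhibit a weakly compact convex subset of $L^1[0,1]$ on which every countably infinite group acts by surjective isometries with no common fixed point. The two constructions allow us to determine all locally compact groups and all discrete commutative semigroups having the nonexpansive fixed point property on weakly compact convex sets (Theorems~\ref{groups} and~\ref{commutative}). Amenability plays no part in the answer.

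Several ingredients have antecedents. Identifying a function with the region under its graph underlies Alspach's example. Commuting families of nonexpansive mappings in $L^1$ were studied by Schechtman \cite{Schechtman}, and a geometric series of mappings was used by Burns, Lennard and Sivek \cite{B-L-S} to obtain a contractive example. Our norms start from a weighted supremum of tail seminorms. This is the shape of the norm on $\ell^1$ from \cite{D-J-L-T}, which Lin \cite{Lin} used for the opposite purpose of producing fixed points. Finally, Schechtman observed that reflecting the graph of a monotone function gives a non-affine isometry of a compact convex subset of $L^1$ (see \cite{Ba-Mi}). Section~\ref{isometries} uses this observation in infinitely many variables.

Section~\ref{preliminaries} fixes the notation and records two standard lemmas. Section~\ref{strict} deals with strictly convex spaces, Section~\ref{isometries} with groups, and Section~\ref{semigroups} with commutative semigroups. In Section~\ref{problems} we give short counterexamples for the four problems of \cite{L-Z} and state some new problems.

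\section{Preliminaries and notations}\label{preliminaries}

Banach spaces are real, and $\Nbb=\{1,2,\dots\}$. A norm is \emph{strictly convex} if its unit sphere contains no segment. It is \emph{smooth} if each unit vector has only one norming functional, or equivalently if it is G\^ateaux differentiable away from $0$. It is \emph{locally uniformly rotund} (LUR) if $x_k\to x$ whenever $\|x_k\|\to\|x\|$ and $\|\frac12(x+x_k)\|\to\|x\|$. It is enough to test this on unit vectors. When $\|x_k\|\to\|x\|$, convexity shows that the condition $\|(1-t)x+tx_k\|\to\|x\|$ holds for all $t\in(0,1)$ if it holds for one. An LUR norm is strictly convex, and the weak and norm topologies agree on its unit sphere.

A space has \emph{normal structure} if every bounded convex set $D$ with more than one point contains a point $z$ with $\sup_{w\in D}\|z-w\|<\operatorname{diam}D$.

\begin{lemma}\label{approx}
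Let $p$ be a continuous seminorm on a separable Banach space $E$, and let $\delta>0$. There is an equivalent LUR and smooth norm $N$ on $E$ with $p\leq N\leq p+\delta\|\cdot\|$.
\end{lemma}

\begin{proof}
Every separable Banach space has an equivalent norm $\nu_0$ that is both LUR and smooth \cite[Chapter~II]{D-G-Z}. Put $\nu=p+\frac{\delta}{2}\|\cdot\|$, and let $(x_n)$ be dense in the unit ball. For $\eta>0$ the formula $\nu^*(\psi)+\eta(\sum_n2^{-n}\psi(x_n)^2)^{1/2}$ defines a strictly convex dual norm on $E^*$, so its predual norm $\nu_\eta$ is smooth. The norms $(\nu_\eta^2+\eta\nu_0^2)^{1/2}$ are LUR and smooth, and they tend to $\nu$ uniformly on the unit ball as $\eta\to0$.
\end{proof}

A \emph{representation} of a semigroup $S$ on a set $C\subset E$ is a family $\Sc=\{T_s: s\in S\}$ of self mappings of $C$ with $T_{st}=T_sT_t$. It is \emph{nonexpansive} if each $T_s$ is. When $S$ has a topology, $\Sc$ is \emph{continuous} if $(s,x)\mapsto T_sx$ is continuous for the norm topology of $C$. For a nonexpansive representation this amounts to the continuity of the orbit maps. We write $F(\Sc)$ for the set of common fixed points. The next lemma is an argument of DeMarr \cite{DeMarr}.

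\begin{lemma}\label{demarr}
Let $\Sc$ be a nonexpansive representation of $S$ on a nonempty weakly compact convex set $C$. Suppose that every nonempty invariant subset of $C$ contains a nonempty norm compact set $M$ with $T_s(M)=M$ for all $s\in S$. Then $F(\Sc)\neq\emptyset$.
\end{lemma}

\begin{proof}
Take such an $M$ inside a minimal nonempty closed convex invariant set $C_0$. Suppose $\operatorname{diam}M>0$. By \cite[Lemma~1]{DeMarr}, the closed convex hull of the compact set $M$ contains a point $z$ with $r=\sup_{w\in M}\|z-w\|<\operatorname{diam}M$. The set
\[
\{x\in C_0: \|x-w\|\leq r \text{ for all } w\in M\}
\]
is nonempty, closed, convex and invariant, so it equals $C_0$. Then $\operatorname{diam}M\leq r$, which is absurd. Hence $M$ is a single common fixed point.
\end{proof}

For a probability space $\Omega$ we put
\[
K(\Omega)=\Big\{f\in L^1(\Omega):\ 0\leq f\leq 1,\ \int f=\tfrac12\Big\}.
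\]
This convex set is weakly compact in $L^2(\Omega)$, hence also in $L^1(\Omega)$. A cube $[0,1]^I$ always carries the product of Lebesgue measures, and $\om_i$ denotes its $i$-th coordinate. If $I$ is nonempty and countable, then $L^1([0,1]^I)$ is linearly isometric to $L^1[0,1]$.

\section{Nonexpansive mappings in strictly convex spaces}\label{strict}

Let $I$ be a nonempty well ordered set with no largest element, and let $\Omega=[0,1]^I$ and $K=K(\Omega)$. In this section we only need $I=\Nbb$. The general case is used in Section~\ref{semigroups}.

For $\al\in I$ let $E_\al$ be the contractive projection on $L^1(\Omega)$ that integrates out the coordinates $\om_\beta$ with $\beta<\al$. Functions of finitely many coordinates are dense in $L^1(\Omega)$, so
\begin{equation}\label{tail}
\lim_\al\Big\|E_\al f-\int f\Big\|_1=0\qquad(f\in L^1(\Omega)).
\end{equation}
Define
\[
R_\al f=\one_{\{\om_\al\,\leq\,E_{\al+1}f\}}\qquad(f\in K).
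\]

\begin{lemma}\label{R}
Each $R_\al$ maps $K$ into $K$, and for $f,g\in K$ the following hold.
\begin{enumerate}
\item $E_\beta R_\al f=R_\al f$ if $\beta\leq\al$, and $E_\beta R_\al f=E_\beta f$ if $\beta>\al$;
\item $\|R_\al f-R_\al g\|_1=\|E_{\al+1}(f-g)\|_1$;
\item $\|R_\al f-\frac12\|_1=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $E_{\al+1}f$ has values in $[0,1]$ and depends only on the coordinates after $\al$. So $R_\al f$ does not depend on the coordinates before $\al$, and integration in $\om_\al$ gives $E_{\al+1}R_\al f=E_{\al+1}f$. This proves (1) and shows that $R_\al f\in K$. Statement (2) follows from the identity $\int_0^1|\one_{\{t\leq a\}}-\one_{\{t\leq b\}}|\,dt=|a-b|$ for $a,b\in[0,1]$. Statement (3) holds for every indicator function.
\end{proof}

For the rest of the section $I=\Nbb$. Let $Z=\{h\in L^1(\Omega):\int h=0\}$, and put
\[
q_m(h)=\|E_mh\|_1\qquad(h\in Z,\ m\in\Nbb).
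\]
Then $q_1=\|\cdot\|_1$, and $q_m(h)$ decreases to $0$ by (\ref{tail}). Define $T\colon K\to K$ by
\begin{equation}\label{T}
Tf=\sum_{n=1}^\infty 2^{-n}R_nf .
\end{equation}

\begin{lemma}\label{free}
The mapping $T$ has no fixed point. For $f,g\in K$ and $m\in\Nbb$,
\begin{equation}\label{key}
q_m(Tf-Tg)\leq(1-2^{1-m})\,q_m(f-g)+2^{1-m}q_{m+1}(f-g).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{R}(1),
\begin{equation}\label{ET}
E_mTf=(1-2^{1-m})E_mf+\sum_{n\geq m}2^{-n}R_nf .
\end{equation}
For $n\geq m$ we have $\|R_nf-R_ng\|_1=q_{n+1}(f-g)\leq q_{m+1}(f-g)$. This gives (\ref{key}).

If $Tf=f$, then (\ref{ET}) reads $2^{1-m}E_mf=\sum_{n\geq m}2^{-n}R_nf$. Subtracting the same identity for $m+1$, we get
\[
R_mf=2E_mf-E_{m+1}f\qquad(m\in\Nbb).
\]
By (\ref{tail}) the right side converges in norm to the constant $\frac12$. This contradicts Lemma~\ref{R}(3).
\end{proof}

Inequality (\ref{key}) passes part of the weight from $q_m$ to $q_{m+1}$. If later seminorms are given larger coefficients, we therefore gain some room at every index. Fix numbers $\frac12\leq c_1<c_2<\dots<1$, and put
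\begin{equation}\label{delta}
\delta_m=\frac{2^{1-m}}{3}\Big(1-\frac{c_m}{c_{m+1}}\Big)\qquad(m\in\Nbb).
\end{equation}
Note that $0<\delta_m\leq(1-c_1)/3$ and $\delta_m\to0$.

\begin{lemma}\label{slack}
Let $N_m$ $(m\in\Nbb)$ be any seminorms on $Z$ such that
\begin{equation}\label{between}
c_mq_m\leq N_m\leq c_mq_m+\delta_m\|\cdot\|_1 .
\end{equation}
If $f,g\in K$ and $\sup_kN_k(f-g)\leq r$, then $\|Tf-Tg\|_1\leq2r$ and
\[
N_m(Tf-Tg)\leq(1-\delta_m)r\qquad(m\in\Nbb).
\]
\end{lemma}

\begin{proof}
Let $u=Tf-Tg$. Since $q_k(f-g)\leq r/c_k$ for all $k$, inequality (\ref{key}) gives
\[
c_mq_m(u)\leq\Big(1-2^{1-m}+2^{1-m}\frac{c_m}{c_{m+1}}\Big)r=(1-3\delta_m)r .
\]
Taking $m=1$ we obtain $\|u\|_1\leq r/c_1\leq2r$. Hence $N_m(u)\leq(1-3\delta_m)r+2\delta_mr$.
\end{proof}

\begin{remark}\label{short}
This already settles the question for strictly convex spaces. Let $\nu\leq\|\cdot\|_1$ be a strictly convex norm on $Z$, let $N_m=c_mq_m+\delta_m\nu$, and put $N=\sup_mN_m$. Then $N$ is an equivalent norm on $Z$. The supremum is attained at every point, because $N_m(h)\to0$. Since each $N_m$ is strictly convex, so is $N$. By Lemmas~\ref{free} and~\ref{slack}, the mapping $h\mapsto T(h+\frac12)-\frac12$ is nonexpansive for $N$ and has no fixed point in the weakly compact convex set $K-\frac12\subset Z$.
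\end{remark}

To obtain smoothness as well, we replace the supremum by a locally finite sum.

\begin{thm}\label{main}
Let $(E,\|\cdot\|)$ be a separable Banach space with a subspace linearly isometric to $L^1[0,1]$, and let $\ep>0$. There are an LUR and smooth norm $|\cdot|$ on $E$ with
\[
(1-\ep)\|x\|\leq|x|\leq(1+\ep)\|x\|\qquad(x\in E),
\]
a nonempty weakly compact convex set $K\subset E$, and a mapping $T\colon K\to K$ without a fixed point such that $|Tf-Tg|<|f-g|$ for all distinct $f,g\in K$.
\end{thm}

\begin{proof}
Regard $L^1(\Omega)$ as a subspace of $E$, and let $K$, $Z$ and $T$ be as above. Fix $0<\eta<\frac12$, take $c_1=1-\eta$, and put $\delta_0=\eta/3$. Write $d(x)=\operatorname{dist}(x,Z)$, and define seminorms on $E$ by
\[
p_0(x)=(1+\eta)d(x),\qquad p_m(x)=c_m\inf_{z\in Z}\big(q_m(z)+\|x-z\|\big)\quad(m\geq1).
\]
For $m\geq1$ we have $p_m\leq\|\cdot\|$ on $E$ and $p_m=c_mq_m$ on $Z$. Also $p_1=c_1\|\cdot\|$. Since $q_m(z)\to0$ for each $z\in Z$, we have $\limsup_mp_m(x)\leq d(x)$.

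By Lemma~\ref{approx} there are equivalent LUR and smooth norms $N_m$ on $E$ with
\[
p_m\leq N_m\leq p_m+\delta_m\|\cdot\|\leq(1+2\eta)\|\cdot\|\qquad(m\geq0).
\]
Let
\[
\varphi_m(t)=\delta_m^{-2}\max\{t-1+\delta_m,\,0\}^2,\qquad \Phi(x)=\sum_{m=0}^\infty\varphi_m(N_m(x)).
\]
Each $\varphi_m$ is convex, nondecreasing and continuously differentiable. It vanishes on $[0,1-\delta_m]$, and $\varphi_m(1)=1$. The function $\Phi\colon E\to[0,\infty]$ is convex, even and lower semicontinuous. If $\Phi(x)\leq1$, then $N_m(x)\leq1$ for all $m$. If $(1+2\eta)\|x\|\leq1-\eta$, then $\Phi(x)=0$. So $B=\{\Phi\leq1\}$ is the closed unit ball of a norm $|\cdot|$ satisfying
\begin{equation}\label{equiv}
(1-\eta)\|x\|\leq\sup_{m\geq0}N_m(x)\leq|x|\leq\frac{1+2\eta}{1-\eta}\|x\| .
\end{equation}
For small $\eta$ this is the required estimate.

\emph{The sum is locally finite on $B$.} Let $x\in B$. Then $d(x)\leq(1+\eta)^{-1}$, so we can choose $\rho>0$ with $d(x)+4\rho<1$. For all large $m$ we have $\delta_m\leq\rho$ and $N_m(x)\leq d(x)+\rho$. For these $m$ and for $\|y-x\|\leq\rho$,
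\[
N_m(y)\leq d(x)+3\rho<1-\delta_m .
\]
Thus only finitely many terms of $\Phi$ are nonzero on this ball. In particular, $\Phi$ is Lipschitz and G\^ateaux differentiable near $x$. If $\Phi(x)<1$, then $x$ is interior to $B$. If $|x|<1$, then $\Phi(x)\leq|x|<1$ by convexity. So the unit sphere of $|\cdot|$ is $\{\Phi=1\}$.

\emph{The norm is smooth.} Let $|x|=1$, and let $\psi$ be a norming functional for $x$. If $\Phi'(x)h<0$, then $x+th\in B$ for small $t>0$, and so $\psi(h)\leq0$. Moreover $\Phi'(x)x\geq\Phi(x)-\Phi(0)=1$, so $\Phi'(x)\neq0$. It follows that $\psi$ is a multiple of $\Phi'(x)$. The multiple is determined by $\psi(x)=1$.

\emph{The norm is LUR.} Let $|x|=|x_k|=1$ and $|x+x_k|\to2$. Fix $t\in(0,1)$ so small that all the points $z_k=(1-t)x+tx_k$ satisfy $\|z_k-x\|\leq\rho/2$, with $\rho$ as above. We have $|z_k|\to1$ and $\Phi(z_k/|z_k|)=1$. Since $\Phi$ is Lipschitz on the ball of radius $\rho$ about $x$, we get $\Phi(z_k)\to1$. The numbers
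\[
(1-t)\varphi_m(N_m(x))+t\varphi_m(N_m(x_k))-\varphi_m(N_m(z_k))\qquad(m\geq0)
\]
are nonnegative, and their sum is $1-\Phi(z_k)$. So each of them tends to $0$ as $k\to\infty$.

Since $\Phi(x)=1$, there is an $m$ with $a=N_m(x)>1-\delta_m$. Let $(b,c)$ be a cluster point of the bounded sequence $(N_m(x_k),N_m(z_k))$. Then $c\leq(1-t)a+tb$, and
\[
(1-t)\varphi_m(a)+t\varphi_m(b)=\varphi_m(c)\leq\varphi_m((1-t)a+tb).
\]
Thus $\varphi_m$ is affine between $a$ and $b$. It is strictly convex near $a$, so $b=a$. Then $\varphi_m(c)=\varphi_m(a)>0$, so $c=a$. We have shown that $N_m(x_k)$ and $N_m(z_k)$ both converge to $N_m(x)$. Since $N_m$ is an equivalent LUR norm, $x_k\to x$.

\emph{The mapping decreases distances.} Let $f,g\in K$ be distinct, and put $r=|f-g|$ and $u=Tf-Tg\in Z$. For $m\geq1$ the restrictions of the $N_m$ to $Z$ satisfy (\ref{between}). By (\ref{equiv}) and Lemma~\ref{slack}, $N_m(u)\leq(1-\delta_m)r$ for $m\geq1$. As $d(u)=0$, we also have
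\[
N_0(u)\leq\delta_0\|u\|\leq2\delta_0r\leq(1-\delta_0)r .
\]
Therefore $\Phi(u/r)=0$, and so $|u|<r$. By Lemma~\ref{free}, $T$ has no fixed point.
\end{proof}

An equivalent norm on a closed subspace always extends to an equivalent norm on the whole space. This gives the following.

\begin{cor}\label{isomorphic}
Every separable Banach space that contains an isomorphic copy of $L^1[0,1]$ has an equivalent LUR and smooth norm failing the weak fpp.
\end{cor}

Lemma~\ref{slack} also lets us choose the norms $N_m$ so that each of them, taken alone, has the weak fpp.

\begin{thm}\label{sum}
There is a separable Banach space $Y$ with normal structure, and hence with the weak fpp, such that $c_0(Y)$ fails the weak fpp.
\end{thm}

\begin{proof}
Let $J\colon Z\to\ell^2$ be an injective linear operator of norm at most $1$. Put
\[
\nu_m=c_mq_m+\tfrac12\delta_m\|\cdot\|_1,\qquad N_m(h)=\big(\nu_m(h)^2+\|\tfrac12\delta_mJh\|_2^2\big)^{1/2}.
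\]
The $N_m$ are equivalent norms on $Z$ and satisfy (\ref{between}). Let $Y$ be the $\ell^2$-sum of the spaces $(Z,N_m)$. Its norm has the form $\|y\|^2=\nu(y)^2+\|Ay\|^2$, where $\nu$ is a norm and $Ay=(\frac12\delta_mJy_m)_m$ is an injective operator into a Hilbert space. By the convexity of $\nu^2$ and the parallelogram law,
\[
\Big\|\frac{x+y}{2}-w\Big\|^2\leq\frac12\|x-w\|^2+\frac12\|y-w\|^2-\frac14\|A(x-y)\|^2
\]
for $x,y,w\in Y$. Applying this to two distinct points $x,y$ of a bounded convex set, we see that $Y$ has normal structure. By \cite{Kirk} it has the weak fpp.

Let $\iota_m\colon Z\to Y$ be the inclusion of the $m$-th summand. Since $N_m(h)\to0$, the map $h\mapsto(\iota_mh)_m$ is a linear isometry of $(Z,\sup_mN_m)$ into $c_0(Y)$. The former space fails the weak fpp, as in Remark~\ref{short}.
\end{proof}

\section{Groups of isometries on weakly compact convex sets}\label{isometries}

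In a strictly convex space an isometry between convex sets is affine. So a fixed point free isometry of a weakly compact convex set has to be sought elsewhere, and we return to the usual norm of $L^1$.

Let $B$ be a probability space, let $I$ be a nonempty set, and put $\Omega=B\times[0,1]^I$. For $i\in I$ write $\Omega=\Omega_i\times[0,1]$, where the last factor is the coordinate $\om_i$. We call $f\in L^1(\Omega)$ \emph{decreasing} if, for each $i\in I$,
\[
f(y,s)\geq f(y,t)\quad\text{for almost all }(y,s,t)\in\Omega_i\times[0,1]^2\text{ with }s\leq t .
\]
No condition is imposed in the variable of $B$. The decreasing functions form a closed convex cone. Let $\Dc$ be the set of decreasing indicator functions with integral $\frac12$, with the metric of $L^1(\Omega)$. The set $\Dc$ is not convex, but the choice of one coordinate gives it a convex structure.

\begin{lemma}\label{graph}
There are a nonempty weakly compact convex set $C\subset L^1(\Omega)$ and an isometry $\Gamma$ of $C$ onto $\Dc$.
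\end{lemma}

\begin{proof}
Fix $o\in I$. Let $C$ consist of the decreasing functions in $K(\Omega)$ that do not depend on $\om_o$. This is a closed convex subset of $K(\Omega)$, and it contains the constant $\frac12$. Put
\[
\Gamma f=\one_{\{\om_o\leq f\}}\qquad(f\in C).
\]
Integration in $\om_o$ shows that $\Gamma$ preserves integrals and distances. The function $\Gamma f$ clearly decreases in $\om_o$, and it decreases in every other coordinate because $f$ does. So $\Gamma(C)\subset\Dc$.

Conversely, let $\one_A\in\Dc$. For $y\in\Omega_o$ let $A_y\subset[0,1]$ be the section of $A$, and let $f(y)$ be its measure. By Fubini's theorem $f\in C$. For almost every $y$, the set of pairs $(s,t)$ with $s\leq t$, $s\notin A_y$ and $t\in A_y$ is null. This set contains
\[
\big([0,f(y)]\setminus A_y\big)\times\big(A_y\setminus[0,f(y)]\big).
\]
The two factors have the same measure, so both are null. Hence $\one_A=\Gamma f$.
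\end{proof}

\begin{lemma}\label{transfer}
Let a topological group $G$ act on $\Omega$ by measure preserving transformations, and put $U_gf=f\circ g^{-1}$. Suppose that each $U_g$ maps decreasing functions to decreasing functions. Suppose also that there is a dense subspace $V$ of $L^2(\Omega)$ such that, for every $v\in V$,
\begin{enumerate}
\item the mapping $g\mapsto U_gv$ is continuous from $G$ into $L^1(\Omega)$;
\item $v$ and $U_gv$ are independent for some $g\in G$.
\end{enumerate}
Then $T_g=\Gamma^{-1}U_g\Gamma$ defines a continuous representation $\Sc$ of $G$ by isometries of $C$ onto $C$, and $F(\Sc)=\emptyset$.
\end{lemma}

\begin{proof}
Each $U_g$ is an isometry of $\Dc$ onto itself. By (1) and density, all orbit maps of $U$ in $L^1(\Omega)$ are continuous. This gives the first assertion.

Suppose that $u\in\Dc$ is fixed by every $U_g$. Choose $v_n\in V$ with $\|v_n-u\|_2\to0$, and choose $g_n$ for $v_n$ as in (2). Then
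\[
\frac12=\int u^2=\lim_n\int v_n\,U_{g_n}v_n=\lim_n\Big(\int v_n\Big)^2=\frac14 ,
\]
which is absurd.
\end{proof}

\begin{thm}\label{isometry}
There is a nonempty weakly compact convex set $C\subset L^1[0,1]$ on which every countably infinite group acts by surjective isometries in such a way that no infinite subgroup has a common fixed point. In particular, there is an isometry of $C$ onto $C$ with no fixed point and no periodic point.
\end{thm}

\begin{proof}
Let $B$ be a single point, let $I$ be countably infinite, and take $C$ from Lemma~\ref{graph}. Given a countably infinite group $G$, identify $I$ with $G$ and put $(g\om)_i=\om_{g^{-1}i}$. Permutations of the coordinates preserve the measure and the class of decreasing functions.

Let $V$ consist of the functions in $L^2(\Omega)$ that depend on finitely many coordinates. Let $v\in V$ depend only on the coordinates in a finite set $F$. Any infinite subgroup $H$ contains an element $g\notin FF^{-1}$. Then $gF\cap F=\emptyset$, so $v$ and $U_gv$ are independent. Thus Lemma~\ref{transfer} applies to $H$. The last assertion is the case $G=\Zbb$.
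\end{proof}

\begin{remark}
A group of isometries is distal for the norm. So Theorem~\ref{isometry} shows that one cannot drop normal structure from \cite{B-M}, or weak continuity from the nonlinear Ryll-Nardzewski theorem of \cite{Wis}, even for the group $\Zbb$.
\end{remark}

\begin{thm}\label{groups}
For a locally compact group $G$ the following statements are equivalent.
\begin{enumerate}
\item $G$ is compact.
\item Every continuous nonexpansive representation of $G$ on a nonempty weakly compact convex subset of a Banach space has a common fixed point.
\item Every continuous representation of $G$ by surjective isometries of a nonempty weakly compact convex subset of an $L^1$-space has a common fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
For (1)$\Rightarrow$(2), apply Lemma~\ref{demarr} with $M$ an orbit. The implication (2)$\Rightarrow$(3) is clear. Assuming that $G$ is not compact, we show that (3) fails.

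Suppose first that $G$ is not $\sigma$-compact. Take an open $\sigma$-compact subgroup $H$, and let $G$ permute the coordinates of $[0,1]^I$, where $I=G/H$. Let $V$ again consist of the functions in $L^2(\Omega)$ of finitely many coordinates. Each $v\in V$ has an open stabilizer. For a finite set $F\subset I$, the set $\{g:gF\cap F\neq\emptyset\}$ is a finite union of sets $aHb^{-1}$, so it is not all of $G$. Hence Lemma~\ref{transfer} applies.

Now let $G$ be $\sigma$-compact. By the Kakutani--Kodaira theorem \cite[Theorem~8.7]{H-R}, $G$ has a compact normal subgroup with second countable quotient. The quotient is not compact, so we may assume that $G$ is second countable. In view of Theorem~\ref{isometry}, we may also assume that $G$ is not discrete. Its left Haar measure $\lambda$ is then infinite and has no atoms.

Let $B$ be the space of infinite locally finite subsets $\Pi$ of $G$, with the law of the Poisson process of intensity $\lambda$. Choose a measurable enumeration $\Pi=\{\pi_1,\pi_2,\dots\}$ without repetitions. For instance, order the points by their distance from the identity in a proper metric, and break ties by a Borel linear order. Put $\Omega=B\times[0,1]^\Nbb$. By the marking theorem \cite[Theorem~5.6]{L-P}, the correspondence
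\[
(\Pi,\om)\longmapsto\{(\pi_i,\om_i):i\in\Nbb\}
\]
identifies $\Omega$ with the Poisson process on $G\times[0,1]$ of intensity $\lambda\otimes dt$. Left translation in the first variable therefore gives a measure preserving action of $G$ on $\Omega$. This action has the form
\[
g(\Pi,\om)=(g\Pi,\ \om\circ\sigma_{g,\Pi}),
\]
where the permutation $\sigma_{g,\Pi}$ of $\Nbb$ does not depend on $\om$. By Fubini's theorem, a function $f$ is decreasing if and only if $f(\Pi,\cdot)$ is decreasing on $[0,1]^\Nbb$ for almost every $\Pi$. So each $U_g$ preserves the class of decreasing functions.

For a continuous function $w\geq0$ of compact support on $G\times[0,1]$, let
\[
e_w(\Pi,\om)=\exp\Big(-\sum_iw(\pi_i,\om_i)\Big).
\]
These functions include the constant $1$, are closed under products, and generate the $\sigma$-algebra of $\Omega$. So their linear span $V$ is dense in $L^2(\Omega)$. We have $U_ge_w=e_{gw}$, where $(gw)(x,t)=w(g^{-1}x,t)$, and
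\[
\|e_w-e_{w'}\|_1\leq\int|w-w'|\,d\lambda\,dt .
\]
This gives condition (1) of Lemma~\ref{transfer}. Each $v\in V$ depends only on the points of the process in $Q\times[0,1]$, for some compact set $Q\subset G$. Since $G$ is not compact, there is a $g$ with $gQ\cap Q=\emptyset$. The restrictions of a Poisson process to disjoint sets are independent, so condition (2) holds as well. Hence (3) fails.
\end{proof}

\section{Commutative semigroups}\label{semigroups}

A nonexpansive representation of a commutative semigroup on a weakly compact convex set with normal structure has a common fixed point \cite{Lim}. Combining our two constructions, we now see how little remains without normal structure. Semigroups in this section are discrete, and ideals are nonempty.

\begin{lemma}\label{dichotomy}
Let $S$ be a commutative semigroup with no finite ideal. Then at least one of the following holds.
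\begin{enumerate}
\item There is a homomorphism of $S$ into an infinite group whose range generates the group.
\item There are an infinite cardinal $\kappa$ and a mapping $\al\colon S\to\kappa$ with unbounded range such that $\al(st)=\max\{\al(s),\al(t)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\colon S\to G$ be the canonical homomorphism into the group of fractions. Its range generates $G$, and $\gamma(s)=\gamma(t)$ exactly when $su=tu$ for some $u\in S$. If $G$ is infinite, (1) holds. So assume that $G$ has finite order $n$.

Write $s\preceq t$ if some power of $t$ lies in $sS$. This is a preorder, and $st$ is a least upper bound of $s$ and $t$. We claim that there is no greatest element. Suppose that $a$ is one. Since $\gamma(a^n)=\gamma(a^{2n})$, we have $a^nu=a^{2n}u$ for some $u$. Some power $a^k$ lies in $uS$, so $a^{n+k}=a^{2n+k}$. Hence some power $e$ of $a$ is idempotent, and $e\in uS$ for every $u\in S$. It follows that $\gamma(s)=\gamma(t)$ implies $es=et$. Thus $eS$ is a finite ideal, contrary to the hypothesis.

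Let $\kappa$ be the least cardinality of a cofinal subset of $(S,\preceq)$, and let $\{d_\beta:\beta<\kappa\}$ be cofinal. By the claim, $\kappa$ is infinite. For $\beta<\kappa$ let $D_\beta$ consist of the products $d_{\beta_1}\cdots d_{\beta_j}$ with $j\geq 1$ and $\beta_1<\dots<\beta_j\leq\beta$. Put
\[
S_\beta=\{s\in S: s\preceq d\text{ for some }d\in D_\beta\}.
\]
These sets increase with $\beta$ and cover $S$. Since $D_\beta$ is directed, $st\in S_\beta$ if and only if $s,t\in S_\beta$. Since $D_\beta$ has fewer than $\kappa$ elements, $S_\beta\neq S$. So $\al(s)=\min\{\beta:s\in S_\beta\}$ satisfies (2).
\end{proof}

\begin{thm}\label{commutative}
For a commutative semigroup $S$ the following statements are equivalent.
\begin{enumerate}
\item $S$ has a finite ideal.
\item Every nonexpansive representation of $S$ on a nonempty weakly compact convex subset of a Banach space has a common fixed point.
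\item Statement \textup{(2)} holds for subsets of $L^1$-spaces.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose (1) holds, and let $J$ be a finite ideal of least cardinality. Then $sJ=J$ for all $s\in S$. Lemma~\ref{demarr}, with $M=\{T_tx:t\in J\}$, gives (2). Clearly (2) implies (3).

Suppose that $S$ has no finite ideal. In case (1) of Lemma~\ref{dichotomy}, apply Theorem~\ref{groups} to the infinite discrete group. A point fixed by a generating set is fixed by the whole group, so (3) fails.

In case (2), take $I=\kappa$ in Lemma~\ref{R}. If $\al\geq\beta$, then $E_{\al+1}R_\beta f=E_{\al+1}f$, and so $R_\al R_\beta f=R_\al f$. If $\al<\beta$, then $E_{\al+1}R_\beta f=R_\beta f$ is an indicator function, and so $R_\al R_\beta f=R_\beta f$. Thus $T_s=R_{\al(s)}$ defines a nonexpansive representation of $S$ on $K([0,1]^\kappa)$. A common fixed point $f$ would satisfy $E_\al f=f$ for arbitrarily large $\al$. By (\ref{tail}) it would be the constant $\frac12$, contrary to Lemma~\ref{R}(3).
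\end{proof}

\section{Some remarks and open problems}\label{problems}

The four problems at the end of \cite{L-Z} have negative answers. The examples are elementary and work for real or complex scalars.

\begin{remark}
Problem~1 of \cite{L-Z} asks whether a weakly continuous nonexpansive representation of an extremely left amenable semigroup on a weakly closed set has a fixed point when some orbit is relatively weakly compact. The jointly continuous case is settled there, so the question concerns separate continuity. Recall that $S$ is \emph{extremely left amenable} if there is a multiplicative left invariant mean on $LUC(S)$. Here $LUC(S)$ consists of the bounded continuous $\varphi$ for which $s\mapsto\ell_s\varphi=\varphi(s\,\cdot)$ is continuous in the supremum norm.

Let $C$ be the closed unit ball of $\ell^2$. Let $S$ be the semigroup of all affine nonexpansive self mappings of $C$, with the topology of pointwise norm convergence. Its action is separately weakly continuous. It has no common fixed point, since $S$ contains the constant mapping $k_b$ with value $b$ for each $b\in C$. The mappings $s_n(x)=x_nb$ converge to $k_0$, while $s_nk_{e_n}=k_b$ and $k_0k_{e_n}=k_0$. So for $\varphi\in LUC(S)$,
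\[
|\varphi(k_b)-\varphi(k_0)|\leq\|\ell_{s_n}\varphi-\ell_{k_0}\varphi\|\to0 .
\]
Since $sk_0=k_{s(0)}$, evaluation at $k_0$ is a multiplicative left invariant mean.
\end{remark}

\begin{remark}
Problem~2 of \cite{L-Z} asks whether a commutative nonexpansive semigroup on a closed convex subset of $c_0$ has a fixed point when some orbit is relatively weakly compact. On the unit ball of $c_0$ let
\[
Tx=(-x_1,\ 1-|x_1|,\ x_2,\ x_3,\dots).
\]
Then $T$ is nonexpansive, and $\{e_1,-e_1\}$ is an orbit. A fixed point would have to be $(0,1,1,\dots)$, which is not in $c_0$.

Problem~3 asks whether, on a closed convex set $C$ in a strictly convex space, an attractive point yields a fixed point. A point $a$ is \emph{attractive} for $T$ if $\|Tx-a\|\leq\|x-a\|$ for all $x\in C$. Give $C[0,1]$ the strictly convex norm $\|f\|_\infty+\|f\|_2$. Consider the classical mapping $(Tf)(t)=tf(t)$ on $\{f:0\leq f\leq1,\ f(1)=1\}$. It is nonexpansive and has no fixed point, but $0$ is attractive.
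\end{remark}

\begin{remark}
Problem~4 of \cite{L-Z} asks for converses of the Hilbert space theorems proved there. Let $S$ be the semigroup of all self mappings of $\{1,2,3\}$. The constant mappings $k_1,k_2,k_3$ are left zeros. So $S$ is not left reversible, and $\ell^\infty(S)$ has no left invariant mean. As $S$ is finite, all the function spaces in \cite[Theorem~4.3]{L-Z} equal $\ell^\infty(S)$. Nevertheless, every nonexpansive representation of $S$ on a nonempty closed convex subset $C$ of a Hilbert space has a common fixed point.

Indeed, fixed point sets are convex in this setting. So we may replace $C$ by the fixed point set of the identity of $S$, and then the permutations act by affine isometries. For $x\in C$ the points $x_i=k_ix$ satisfy $sx_i=x_{s(i)}$. They form an equilateral triangle, of side $d(x)$ say. Put $m=\frac12(x_1+x_2)$. Let $r,s\in S$ send $(1,2,3)$ to $(1,2,1)$ and $(1,1,3)$, respectively. Then $rm=m$ and $sr=k_1$, so
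\[
\|k_1m-x_3\|=\|sm-sx_3\|\leq\tfrac{\sqrt3}{2}\,d(x).
\]
The transposition $\tau=(1\,3)$ gives the same bound for $\|k_3m-x_1\|$. The point $y=\frac12(k_1m+x_1)$ satisfies $k_1y=y$ and $k_3y=\tau y=\frac12(k_3m+x_3)$. Hence $d(y)\leq\frac{\sqrt3}{2}d(x)$, and also $\|y-x_1\|\leq\frac14d(x)$. Iterating $x\mapsto y$ gives a Cauchy sequence whose limit $z$ is fixed by $k_1,k_2,k_3$. Then $tz=tk_1z=k_{t(1)}z=z$ for all $t\in S$.
\end{remark}

We end with three questions that our methods do not answer. The norms in Corollary~\ref{isomorphic} cannot be Fr\'echet smooth, because the spaces contain $\ell^1$.

\begin{problem}
Does every Banach space with a separable dual have the weak fpp?
\end{problem}

The proof of Theorem~\ref{sum} needs infinitely many summands.

\begin{problem}
If $X$ and $Y$ have normal structure, does $X\oplus_1Y$ have the weak fpp?
\end{problem}

Suppose that a semigroup has a finite left ideal which is a group. Then Lemma~\ref{demarr} shows that it has property (2) of Theorem~\ref{commutative}.

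\begin{problem}
Does the converse hold for noncommutative semigroups?
\end{problem}

\end{document}
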